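# Exact integral tests for the upper envelope of positive self-similar Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient integral tests, at 0 and at ∞, for the upper envelope of a positive self-similar Markov process. If there are positive jumps, the test integrates the density of the entrance law along the boundary. This closes the gap between the two halves of Pardo's test and covers oscillating processes. If there are no positive jumps, we obtain a test with no factor $1\pm\varepsilon$ for every nondecreasing boundary.

## 1. Introduction

### Setting

Let $X$ be a positive self-similar Markov process with laws $P_x$. After replacing $X$ by a power, its index is 1. Lamperti's representation is $X_t=x\exp\xi_{\tau(t/x)}$, where $\xi$ is a Lévy process with Lévy measure $\Pi$ and $\tau$ is the inverse of $s\mapsto\int_0^se^{\xi_u}du$.

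We assume that $\xi$ is unkilled, non-arithmetic and not a pure drift, that $\limsup\xi_s=\infty$, and that its ascending ladder height process $H$ has finite mean $m_+$. Then $P_x$ converges weakly to a law $P_0$ as $x\to0$, and $X$ is Feller on $[0,\infty)$ [CC, CKPR]. Both $E\xi_1>0$ and $E\xi_1=0$ are allowed.

Fix an *end*, 0 or ∞. Limits in $t$, the abbreviation "i.o." and integrals $\int\cdots dt/t$ refer to this end. Throughout, $h:(0,\infty)\to(0,\infty)$ is nondecreasing. We call $h$ *upper* if $P_x(X_t>h(t)\text{ i.o.})=0$, and *lower* if this probability is 1. This is required for $x=0$ at the end 0, and for all $x\ge0$ at the end ∞.

### Previous results

Put $S_x=\inf\{t:X_t>x\}$ and $G(y)=P_0(S_1<y)$. When $E\xi_1>0$, let $\bar F$ be the distribution function of $\int_0^\infty e^{-\xi_s}ds$. The best general results I know are those of Pardo [Pa], for $t/h(t)$ bounded.

* **No positive jumps** (Theorems 2 and 3, building on Watanabe [W]). If $\int G(t/h(t))\,dt/t$ converges, then $(1+\varepsilon)h$ is upper. If it diverges and a logarithmic moment is finite, then $(1-\varepsilon)h$ is lower. The $\varepsilon$ cannot be dropped from this test, even for Bessel processes.
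* **General jumps, $E\xi_1>0$** (Propositions 6 and 7). The convergence half is the same, but the divergence half needs $\int\bar F(t/h(t))\,dt/t=\infty$, where $\bar F\le G$. The two halves are matched only under additional regular variation hypotheses.

Exact tests are classical for Bessel processes (Kolmogorov and Dvoretzky–Erdős, see [IM]; also Motoo [M]), for stable processes (Khintchine), and for inverses of stable subordinators (Breiman [Br]). See [KP] for processes built from stable ones. I know of no general necessary and sufficient test in the later literature.

### New results

Call $\xi$ *spread out* if its law at an independent exponential time is not singular. This holds, for example, if $\xi$ has a Gaussian part or $\Pi$ is not singular.

When there are positive jumps, $\log X_1$ has a $P_0$-density $q$ that is continuous near $+\infty$ (Lemma 5). Thus $p_t(x)=q(\log(x/t))/x$ is the density of $X_t$.

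**Theorem 1.** *Suppose that $X$ has positive jumps, and consider the condition*
$$h(t)/t\to\infty\quad\text{and}\quad\int h(t)\,p_t(h(t))\,\frac{dt}t<\infty. \tag{T}$$

1. *Suppose that $\xi$ is spread out, or that $h(t)/t$ is monotone near the end. Then $h$ is upper if (T) holds, and lower otherwise.*
2. *In all cases, for every $\varepsilon\in(0,1)$, $(1+\varepsilon)h$ is upper if (T) holds, and $(1-\varepsilon)h$ is lower otherwise.*

I do not claim that $\varepsilon$ can be removed outside the cases in part 1.

If $E\xi_1>0$, the Bertoin–Yor formula for the entrance law [BY] gives $q(x)=\bar F'(e^{-x})/E\xi_1$. The test is then $\int\bar F'(t/h(t))\,dt/t$, with the *density* of the exponential functional in place of its distribution function.

**Corollary 2.** *Let $\bar\Pi(x)=\Pi(x,\infty)$ satisfy $\bar\Pi(x+1)/\bar\Pi(x)\to e^{-\gamma}$ for some $\gamma\in[0,\infty)$. Assume $\gamma>0$ or $E\xi_1>0$. Then $q\asymp\bar\Pi$ at infinity, so the integral in (T) may be replaced by $\int\bar\Pi(\log(h(t)/t))\,dt/t$.*

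For example, let $E\xi_1>0$ and $\bar\Pi(x)\sim x^{-\nu}$ with $\nu>1$. For $a>0$, any positive multiple of $t\exp((\log t)^a)$ is upper at infinity exactly when $a>1/\nu$. Here $G(1/u)\ge c(\log u)^{1-\nu}$ and $\bar F(y)=O(y)$. So Pardo's tests are silent for $0<a\le1/(\nu-1)$, and neither has a converse.

Now suppose that there are no positive jumps, and let $\psi(z)=\log Ee^{z\xi_1}$. Define
$$K(\lambda)=\log\sum_{n\ge0}\frac{\lambda^n}{\psi(1)\cdots\psi(n)},\qquad R(u)=\sum_{n\ge1}\frac{(n-1)!\,u^n}{\psi(1)\cdots\psi(n)}\in(0,\infty],$$
$$N(\lambda)=-\lambda^2K''(\lambda),\qquad J(\lambda)=K(\lambda)-\lambda K'(\lambda),\qquad \Lambda=\sqrt N\,e^{-J},$$
with $\Lambda(\infty)=0$. Let $\lambda(t)=\inf\{\lambda\ge0:K'(\lambda)\le t/h(t)\}\in[0,\infty]$. If $\lambda(t)\to\infty$, take any neighbourhood $\mathcal U$ of the end on which $\lambda\ge1$, and set
$$\lambda_*(t)=\inf_{r\in\mathcal U}\lambda(r)\max(r/t,t/r).$$

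**Theorem 3.** *Suppose that $X$ has no positive jumps. Then $h$ is upper if*
$$\lambda(t)\to\infty\quad\text{and}\quad\int\Lambda(\lambda_*(t))\,\frac{dt}t<\infty,$$
*and lower otherwise. If $h(t)/t$ is monotone near the end, this condition is equivalent to*
$$\int\frac{dt}{t\,R(h(t)/t)}<\infty. \tag{1}$$

For a squared Bessel process of dimension $n\ge2$, $R(u)\asymp u^{-n/2}e^{u/2}$, and (1) is the classical test.

For the spectrally negative stable process with exponent $z^\alpha$, $1<\alpha\le2$, conditioned to stay positive, apply the theorem to its $\alpha$-th power. Then $e^{K(y)}=\Gamma(\alpha)E_{\alpha,\alpha}(y)\asymp y^{1/\alpha-1}e^{y^{1/\alpha}}$ (see [KPt]). Laplace's method in (15) below shows that, for $w(t)\uparrow\infty$, the function $\alpha t^{1/\alpha}(w(t)/(\alpha-1))^{1-1/\alpha}$ is upper at infinity exactly when $\int w^{\alpha-1/2}e^{-w}\,dt/t<\infty$.

Below, $c$ and $C$ are positive constants that may change from line to line.

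## 2. Lipschitz minorants

For a function $\theta$ on a half-line $I$, write $\theta_*(s)=\inf_{r\in I}(\theta(r)+|r-s|)$.

**Lemma 4.** *Let $\theta:I\to[a,\infty)$, and let $f\ge0$ be continuous and integrable on $[a,\infty)$. If $\theta(s)+s$ is nondecreasing, or $\theta(s)-s$ is nonincreasing, then*
$$\int_If(\theta_*)\,ds\le2\int_If(\theta)\,ds+\int_a^\infty f.$$

*Proof.* By reflection it suffices to treat the first case. Then $\theta_*(s)=s+\inf_{r\le s}(\theta(r)-r)$. Hence $\theta_*'=1$ at every interior continuity point of $\theta$ where $\theta_*<\theta$. As $|\theta_*'|\le1$, we have $f(\theta_*)\le2f(\theta)+f(\theta_*)\theta_*'$ almost everywhere. Integrate over bounded intervals. ∎

## 3. Regularity of the entrance density

In Sections 3–5, $X$ has positive jumps.

Write the Wiener–Hopf factorisation as $\log Ee^{z\xi_1}=-\phi_+(-z)\phi_-(z)$, $z\in i\mathbb R$. Let $d$ and $\bar\mu$ be the drift and the Lévy tail of $H$. Then $\bar\mu\not\equiv0$, and
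$$\frac{\phi_+(z)}z=\int e^{-za}\,\omega(da),\qquad \omega(da)=d\,\delta_0(da)+\bar\mu(a)\,da,\qquad \omega[0,\infty)=m_+.$$
For a Bernstein function $\phi$, let $W_\phi$ be the Bernstein-gamma function. It is the Mellin transform of a positive random variable and satisfies $W_\phi(1)=1$ and $W_\phi(z+1)=\phi(z)W_\phi(z)$.

We use two results of Patie and Savov [PS].

**(PS1)** (Theorems 2.4 and 2.24.) For $0<\operatorname{Re}z<1$,
$$E_0X_1^{-z}=\frac{\Gamma(z)}{m_+W_{\phi_+}(z)}\cdot W_{\phi_-}(1-z). \tag{2}$$
The two factors are $EA^{-z}$ and $EB^{-z}$, so $X_1$ has the law of an independent product $AB$. Here $A$ has the size-biased law of $1/\int_0^\infty e^{-H_s}ds$, and $EB^n=\phi_-(1)\cdots\phi_-(n)$.

The centred case of (2) also follows from the case $E\xi_1>0$. Add to $\xi$ an independent copy of $(H_{\eta s})_{s\ge0}$. By uniqueness of the factorisation [DSTW], the factors become $\phi_+$ and $\phi_-+\eta$. Letting $\eta\to0$ in Lamperti's representation shows that the laws of $tAB$ form an entrance law for $X$. Since $P_x\to P_0$, they are the marginals of $P_0$.

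**(PS2)** (Theorem 2.3.) The right side of (2) decays faster than every power along $\operatorname{Re}z=1/2$, unless $\xi$ is compound Poisson with positive drift. In that exceptional case $\phi_-$ is bounded, and hence so is $B$.

**Lemma 5.** *The variable $\log X_1$ has a density $q$ that is positive and continuous on some $[x_1,\infty)$, $x_1>0$. For $x\ge x_1$,*
$$q(x+y)\le Cq(x)\quad(y\ge0),\qquad q(x)\le Cq(x+y)\quad(0\le y\le x^{-3}). \tag{3}$$

*Proof.* **Step 1: a series for the density of $\log A$.** The identity $EA^{-z}=(\phi_+(z)/z)\,EA^{-z-1}$ says that the law $\varrho$ of $\log A$ satisfies $\varrho=\omega*(e^{-x}\varrho(dx))$. This is a form of the Carmona–Petit–Yor equation [CPY]. Since $H$ has jumps, $A>d$ almost surely. So $\varrho$ has the density
$$\rho(x)=(1-de^{-x})^{-1}\int_{-\infty}^x\bar\mu(x-y)e^{-y}\varrho(dy),\qquad x>\log d.$$

Fix $a_0\in(0,1)$ with $\bar\mu(4a_0)>0$. If $x'$ is in the support of $\varrho$, then $\rho>0$ on $(x',x'+4a_0)$. By iteration, $\rho>0$ on $(x',\infty)$.

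Choose $x_0\ge\max(1,x'+1)$ with $m_+e^{-x_0}\le1/2$ and $\rho(x_0)<\infty$. On $[x_0,\infty)$ we have $\rho=\rho_0+\mathcal T\rho$, where
$$\rho_0(x)=\int_{-\infty}^{x_0}\bar\mu(x-y)e^{-y}\rho(y)\,dy,\qquad \mathcal Tg(x)=\int_{[0,x-x_0]}e^{-(x-a)}g(x-a)\,\omega(da).$$
The operator $\mathcal T$ is positive, and has norm at most $1/2$ on $L^1$ and on bounded functions. Hence $\rho=\sum_{n\ge0}\mathcal T^n\rho_0$ almost everywhere. Equality holds everywhere, because the equation expresses $(1-de^{-x})\rho(x)$ as a Lebesgue integral of $\rho$.

Since $\rho_0$ is nonincreasing, $\sup_{[x_0,\infty)}\rho\le2\rho(x_0)$. The same argument now applies with any larger number in place of $x_0$, so
$$\rho(x+y)\le2\rho(x)\qquad(x\ge x_0,\ y\ge0). \tag{4}$$
Boundedness and the equation show that $\rho$ is continuous on $(x_0,\infty)$.

Restricting the integral for $\rho(x+a_0)$ to $[x-a_0,x]$ and using (4) gives $\rho(x+a_0)\ge ce^{-x}\rho(x)$ for $x\ge x_0+a_0$. Therefore
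$$\rho(x)\ge e^{-Cx^2}\quad\text{for large }x. \tag{5}$$

**Step 2: small shifts.** Let $0<y\le a_0$, and write $g^y=g(\cdot+y)$. We claim that
$$\rho_0\le C(\rho_0+\mathcal T\rho_0)^y.$$
On $[x_0,x_0+2a_0]$ this holds because $\rho_0(x_0)<\infty$ and $\rho_0(x_0+3a_0)>0$. For larger $x$, we have $\rho_0(x)\le\bar\mu(x-x_0)EA^{-1}$, while
$$\mathcal T\rho_0(x+y)\ge\int_{x_0+a_0}^{x_0+2a_0}\bar\mu(x+y-w)e^{-w}\rho_0(w)\,dw\ge c\,\bar\mu(x-x_0).$$
This proves the claim.

For $g\ge0$, the definition of $\mathcal T$ gives $\mathcal T(g^y)\le e^y(\mathcal Tg)^y$. Consequently
$$\mathcal T^n\rho_0\le Ce^{ny}(\mathcal T^n\rho_0+\mathcal T^{n+1}\rho_0)^y.$$
Use this for $n\le1/y$, and use $\mathcal T^n\rho_0\le C2^{-n}$ for $n>1/y$. We obtain
$$\rho(x)\le C\rho(x+y)+C2^{-1/y}\qquad(x\ge x_0). \tag{6}$$

**Step 3: convolution with $\beta=\log B$.** Since $EB^n\le\phi_-(1)^nn!$, we have $P(\beta>x)\le C\exp(-ce^x)$. Put
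$$q_1(x)=E[\rho(x-\beta);\ x-\beta\ge x_0].$$
By (5), $q_1(x)\ge e^{-Cx^2}$ for large $x$. Integrating (4) and (6) gives (3) for $q_1$, up to additive errors $CP(\beta>x-x_0)$ and $C2^{-x^3}$. Both errors are $o(q_1(x))$, so $q_1$ satisfies (3).

If $B$ is bounded, then $q=q_1$ for large $x$, and $q_1$ is continuous there.

Otherwise, (PS2) and Fourier inversion give a $C^1$ version of $q$ with $|q'(x)|\le Ce^{x/2}$. Averaging $q$ over $[x,x+\eta]$, with $\eta=e^{-x^3}$, yields
$$q(x)=\frac1\eta\int_x^{x+\eta}q_1+O\big(\eta^{-1}P(\beta>x-x_0)+\eta e^{x/2}\big)\asymp q_1(x).$$
So $q$ satisfies (3). ∎

*Proof of Corollary 2.* Vigon's identity [V] states that, up to normalisation, $\bar\mu(x)=\int\bar\Pi(x+y)\,U_-(dy)$. Here $U_-$ is the renewal measure of the descending ladder height process. It is uniformly bounded on unit intervals, and it is finite if $E\xi_1>0$. Thus $\bar\mu\asymp\bar\Pi$ on $[1,\infty)$.

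The hypothesis also gives
$$\bar\Pi(x-y)\le Ce^{(\gamma+1/4)y}\,\bar\Pi(x)\quad(0\le y\le x-1),\qquad \bar\Pi(y)\le Ce^{-(\gamma-1/4)y}\quad(y\ge1).$$
Splitting the integral defining $\mathcal T$ at $a=1$, we get $\mathcal T\bar\Pi\le Ce^{-x_0/2}\bar\Pi$, with $C$ independent of $x_0$. Take $x_0$ large. As $\rho_0\asymp\bar\Pi$, the series gives $\rho\asymp\bar\Pi$. Since $B$ has all moments, $q\asymp q_1\asymp\bar\Pi$. ∎

## 4. Forgetting the starting point

Let $P_{s,x}$ be the law of $X$ started from $x>0$ at time $s\ge0$. Put $\pi(h)=P_0(X_t>h(t)\text{ i.o.})$.

Fix $\varepsilon\ge0$, where **$\varepsilon=0$ is allowed only under the hypotheses of Theorem 1(1)**, and set
$$h^\pm(t)=e^{\pm\varepsilon}h(e^{\pm\varepsilon}t).$$
If $h(t)/t$ is monotone near the end, we make it monotone everywhere by taking $h$ linear away from the end.

For $\ell\in(0,\infty]$, define
$$u_h(t,w)=P_1\big(wX_r>h(t+wr)\text{ for some }0\le r<\ell\big).$$
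We also allow the variant with "i.o. as $r\to\infty$". Let $U$ be uniform on $[1,2]$ and independent of $X$, and put $\Xi=(UT,X_{UT})$.

**Lemma 6.** *As $(s+x)/T\to0$, uniformly over these choices of $u_h$,*
$$E_0u_{h^+}(\Xi)-o(1)\le E_{s,x}u_h(\Xi)\le E_0u_{h^-}(\Xi)+o(1).$$

*Proof.* Under $P_0$, the law of $\Xi/T$ does not depend on $T$ and has a density in the plane. By scaling and weak convergence, the $P_{s,x}$-law of $\Xi/T$ converges to it. Thus, for any $\eta>0$, we can couple a $P_0$-sample $(t,w)$ and a $P_{s,x}$-sample $(t',w')$ of $\Xi$ so that
$$t'/t,\ w'/w\in[e^{-\eta},e^\eta]$$
with probability $1-o(1)$.

*Case $\varepsilon>0$.* Take $\eta=\varepsilon$. On the event above, $u_{h^+}(t,w)\le u_h(t',w')\le u_{h^-}(t,w)$, as required.

*Case $h(t)/t$ monotone.* With $\kappa=t/w$, the inequality defining $u_h$ reads $X_r>h(w(\kappa+r))/w$. So $u_h$ is monotone in each of the coordinates $(\log\kappa,\log w)$. Hence $u_h(t',w')$ lies between the values of $u_h$ at two fixed translates of $(t,w)$, of size $O(\eta)$ in these coordinates. Translation is continuous in $L^1$ and $0\le u_h\le1$, so letting $\eta\to0$ proves the claim.

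*Case $\xi$ spread out.* Sampled at the times of an independent Poisson process, $\xi$ is a random walk with non-singular steps. Two such walks, with arbitrary initial laws, can be coupled to agree from some step on [T, Chapter 3]. Fill in the pieces of path, with their durations, conditionally on their increments, using the same pieces once the walks agree.

Apply this to a $P_1$-process $X$ and to a $P_0$-process $X'$ after time 1. We get finite random times $\Theta,\Theta'$ such that $X_{\Theta+t}=X'_{\Theta'+t}$ for all $t\ge0$. By scaling, for fixed $1\le a<b\le2$, the measures
$$\frac1T\int_{aT}^{bT}P_{s,x}(X_t\in\cdot)\,dt\qquad\text{and}\qquad\frac1T\int_{aT}^{bT}P_0(X_t\in\cdot)\,dt$$
differ by $o(1)$ in total variation.

Cut $[T,2T]$ into $n\ge2$ equal parts. Since $u_h$ is nonincreasing in $t$,
$$E_0u_h(UT+T/n,X_{UT})-o(1)\le E_{s,x}u_h(\Xi)\le E_0u_h(UT-T/n,X_{UT})+o(1).$$
Let $n\to\infty$ and use continuity of translation again. ∎

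**Lemma 7.**

(a) *If $\pi(h^+)>0$, then $h$ is lower. If $\pi(h^-)=0$, then $h$ is upper.*

(b) *If $\pi(h^-)=0$, there are $L$ and a neighbourhood $\mathcal U$ of the end such that*
$$P_{s,y}\big(X_t>h(t)\text{ for some }t\in\mathcal U,\ t\ge Ly\big)\le\tfrac14\qquad(s\in\mathcal U,\ y\ge s).$$

*Proof.* (a) At 0, use $h^-\le h\le h^+$ and Blumenthal's law. At ∞, the "i.o." variant of Lemma 6 gives
$$\pi(h^+)\le P_{s,x}(X_t>h(t)\text{ i.o.})\le\pi(h^-)$$
for all $(s,x)$. The Markov property and Lévy's zero–one law finish the proof.

(b) Take $T=Ly/2$. Then $(s+y)/T\le4/L$, so the error in Lemma 6 is uniformly small for large $L$.

At ∞, take $\ell=\infty$. Up to that error, the probability is at most $P_0(X_t>h^-(t)\text{ for some }t\ge s)$, which is small for large $s$.

At 0, take $\mathcal U=(0,\eta^3)$ and $\ell=\eta^2/T$. We may assume $2T<\eta^3$, since otherwise the event is empty. If $\eta\le X_{UT}/T\le1/\eta$, then $\eta^3\le UT+\ell X_{UT}\le2\eta$. So, up to an error that vanishes as $L\to\infty$, the probability is at most
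$$P_0\big(X_U\notin[\eta,1/\eta]\big)+P_0\big(X_t>h^-(t)\text{ for some }0<t\le2\eta\big).$$
This is small for small $\eta$. ∎

## 5. Proof of Theorem 1

Put $b(s)=\log h(e^s)-s$ and $\delta(a)=e^{-a/3}$. Condition (T) says that $b\to\infty$ and $\int q(b(s))\,ds<\infty$.

Every Lévy process is almost surely $o(s^{1/3})$ as $s\to0$ [S, §47]. By Lamperti's representation,
$$r^{-1/3}\log X_r\to0\quad\text{as }r\to0,\qquad P_1\text{-a.s.} \tag{7}$$

### 5.1. If (T) holds, then $\pi(h)=0$

By Lemma 4 we may replace $b$ by its minorant $b_*$. So assume that $b$ is 1-Lipschitz, which keeps $h$ nondecreasing. At the end 0 we may assume $h(0+)=0$, as otherwise there is nothing to prove.

For a half-line $I$ close to the end, put
$$Z=\int_I\frac{\mathbf 1\{|\log(X_{e^s}/h(e^s))|\le4\delta(b(s))\}}{\delta(b(s))}\,ds.$$
By (3), $E_0Z\le C\int_Iq(b)$. We show that a crossing of $h$ is likely to force $Z\ge1/2$.

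Take $t_1<t_2$ with logarithms in $I$. Let $\tau$ be the first $t\in[t_1,t_2]$ with $X_t\ge h(t)$, and put $y=X_\tau$. Let $e^\sigma$ be the first time at or after $\tau$ at which $h$ equals $y$. At the end 0, where $I=(-\infty,s_0]$, we take $t_2<e^{s_0-1}$ and restrict to $\{y\le h(e^{s_0-1})\}$. In both cases $\sigma$ exists, is known at time $\tau$, and satisfies $[\sigma,\sigma+1]\subset I$.

Write $\delta=\delta(b(\sigma))$. Then $(e^{\sigma+1}-\tau)/y\le e\delta^3$. If $I$ is close enough to the end, (7) and the strong Markov property show that, with conditional probability at least $1/2$,
$$|\log(X_t/y)|\le\delta\qquad(\tau\le t\le e^{\sigma+1}).$$
For $s\in[\sigma,\sigma+\delta]$ we have $|\log(h(e^s)/y)|\le2\delta$ and $\frac34\delta\le\delta(b(s))\le2\delta$. So the displayed event implies $Z\ge1/2$.

It follows that $P_0(\tau<\infty)\le4E_0Z$, with the extra term $P_0(\sup_{t\le t_2}X_t>h(e^{s_0-1}))$ at the end 0. That term vanishes as $t_2\to0$. Hence $\pi(h)\le C\int_Iq(b)$, and shrinking $I$ gives $\pi(h)=0$.

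### 5.2. If $\pi(h^-)=0$, then (T) holds

Since $X_1$ is unbounded, $\liminf h(t)/t<\infty$ would give $\pi(h)>0$. Hence $b\to\infty$.

Take $L$ and $\mathcal U$ from Lemma 7(b). Choose $M$ with $P_1(\sup_{r\le L}X_r>M)\le1/8$. By (7), choose $a_*\ge x_1$ such that $\delta(a)\le a^{-3}$ for $a\ge a_*$, and
$$P_1\big(|\log X_r|\ge2(r/M)^{1/3}\text{ for some }0<r\le Me^{-a_*}\big)\le\tfrac18. \tag{8}$$
Shrink $\mathcal U$ so that $b\ge a_*$ on $I=\log\mathcal U$.

**Choice of windows.** For $k\ge0$, let $\alpha_k$ be the first $x\ge x_1$ with $q(x)=2^{-k}q(x_1)$. Then $\alpha_k\uparrow\infty$. The sets
$$V_k=\{s+\alpha_k:\ s\in I,\ b(s)\le\alpha_k\}$$
are bounded. Writing $|\cdot|$ for Lebesgue measure, (3) gives
$$\int_Iq(b)\le C\sum_k2^{-k}|V_k|.$$

We make a Vitali-type selection. Fix $k_1$, and go through $k=0,\dots,k_1$ in order. At stage $k$, keep choosing points of $V_k$ outside all the intervals $[v_n-3\delta_n,v_n+3\delta_n]$ already created, until none is left. A point $v_n$ chosen at stage $k$ is assigned
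$$a_n=\alpha_k,\qquad\delta_n=\delta(a_n),\qquad t_n=e^{v_n-a_n}.$$
This gives a finite family with
$$t_n\in\mathcal U,\qquad a_n\ge a_*,\qquad e^{v_n}\ge h(t_n),\qquad |v_n-v_m|>3\max(\delta_n,\delta_m)\quad(n\ne m).$$

Let $E_n=\{v_n<\log X_{t_n}\le v_n+\delta_n\}$. Each $V_k$ is covered by the intervals created up to stage $k$. Together with (3), this gives
$$\sum_{k\le k_1}2^{-k}|V_k|\le C\sum_n\delta_nq(a_n)\le C\sum_nP_0(E_n).$$
It remains to prove that $\sum_nP_0(E_n)\le2$.

**The last window visited.** Relabel so that $t_n$ is nondecreasing. Condition on the path up to $t_n$, on the event $E_n$, and put $y=X_{t_n}\ge t_n$. The process $Y_r=X_{t_n+yr}/y$ has law $P_1$.

By Lemma 7(b), the conditional probability that some $E_m$ with $m>n$ and $t_m\ge Ly$ occurs is at most $1/4$.

Now suppose that $E_m$ occurs with $m>n$ and $t_m<Ly$, and that $\sup_{r\le L}Y_r\le M$. Then $e^{v_m}\le My$. Hence $r=(t_m-t_n)/y$ satisfies $r\le Me^{-a_m}=M\delta_m^3$. The separation of the windows gives
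$$|\log Y_r|\ge2\delta_m\ge2(r/M)^{1/3}.$$
In particular $r>0$, and $Y$ belongs to the event in (8).

So the conditional probability of any later $E_m$ is at most $\frac14+\frac18+\frac18=\frac12$. The events $E_n\setminus\bigcup_{m>n}E_m$ are disjoint, and therefore $\frac12\sum_nP_0(E_n)\le1$. Letting $k_1\to\infty$ proves (T).

### 5.3. Conclusion

With $\varepsilon=0$, Sections 5.1 and 5.2 and Lemma 7(a) prove part 1.

With $\varepsilon>0$, they show that $h^+$ is upper if (T) holds, and that $(h^-)^-$ is lower otherwise. Condition (T) is invariant under $h\mapsto c\,h(\cdot/c)$. Applying the two conclusions with $c=e^\varepsilon$ and $c=e^{-2\varepsilon}$ respectively, we find that $e^{2\varepsilon}h$ is upper in the first case and $e^{-4\varepsilon}h$ is lower in the second. This proves part 2. ∎

## 6. Proof of Theorem 3

Now $X$ has no positive jumps, and we write $P=P_0$.

### 6.1. Preliminaries

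The process $S$ is increasing, right-continuous and self-similar of index 1, with independent increments. The variable $S_1$ is self-decomposable, and $Ee^{-\lambda S_x}=e^{-K(\lambda x)}$ (Patie [Pt]; see also [KPt, Theorem 3.1]). As $\xi$ is not a pure drift, $S_1$ is non-degenerate. By [S, §§15, 27], it has a density, and
$$K(\lambda)=c_0\lambda+\int_0^\infty(1-e^{-\lambda y})k(y)\frac{dy}y,$$
with $c_0\ge0$ and $k\not\equiv0$ nonincreasing. Consequently $N(\lambda)=\int_0^\infty ye^{-y}k(y/\lambda)\,dy$, and
$$N\text{ is nondecreasing},\quad N(\lambda)/\lambda^2\text{ is nonincreasing},\quad J'(\lambda)=N(\lambda)/\lambda,\quad N(\lambda)\le\lambda K'(\lambda). \tag{9}$$
The last bound is Chebyshev's integral inequality for the measure $e^{-y}dy$. We also have
$$\Lambda(\lambda e^a)\le C\Lambda(\lambda)e^{-aN(\lambda)/2}\qquad(\lambda\ge1,\ a\ge0). \tag{10}$$
Indeed, $\Lambda(\lambda e^a)/\Lambda(\lambda)\le(N(\lambda e^a)/N(\lambda))^{1/2}e^{-aN(\lambda)}$. This suffices if $N$ is bounded. It also suffices if $N(\lambda)\ge2$, since the square root is at most $e^a$. Any remaining $\lambda$ lie in an interval $[1,\lambda_0]$ with $N(\lambda_0)=2$, and there (10) follows from the bound at $\lambda_0$.

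**Zero–one law.** At the end ∞, a bounded $h$ is lower and has $\lambda(t)=0$ eventually, so assume there that $h\to\infty$. At either end,
$$\{X_t>h(t)\text{ i.o.}\}=\{S_{h(t)}<t\text{ i.o.}\}.$$
We claim that $h$ is upper if $\pi(h)=0$ and lower if $\pi(h)>0$. At 0 this is Blumenthal's law.

At ∞, let $D=\liminf(S_{h(t)}-t)$. For each $y$, $D-S_y$ is independent of $(S_x)_{x\le y}$. So the events $\{D=\infty\}$ and $\{D=-\infty\}$ are trivial. Moreover, for every $a$,
$$P(|D|\le a)\le\sup_zP(|yS_1-z|\le a)\to0\qquad(y\to\infty).$$
Thus $D=\infty$ almost surely or $D=-\infty$ almost surely. Under $P_x$, the passage times are distributed as $(S_y-S_x)_{y\ge x}$ under $P$, and this shift leaves an infinite $D$ unchanged. The claim follows.

### 6.2. Small deviations

Put $F=\Lambda/N=N^{-1/2}e^{-J}$. The next proof uses exponential tilting, as in Jain and Pruitt [JP].

**Lemma 8.** *There is $L$ such that, for all $\lambda\ge1$ and $a\ge0$,*
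$$P\big(K'(\lambda)-L/\lambda\le S_1<K'(\lambda)\big)\ge cF(\lambda),\qquad P\big(S_1\le K'(\lambda)+a/\lambda\big)\le Ce^aF(\lambda), \tag{11}$$
$$P\big(S_x<xK'(\lambda)\text{ for some }1\le x\le e^{1/N(\lambda)}\big)\le CF(\lambda). \tag{12}$$

*Proof.* Let $d\tilde P=e^{K(\lambda)-\lambda S_1}dP$ and $Y=\lambda(S_1-K'(\lambda))$. Then $dP=e^{Y-J(\lambda)}d\tilde P$.

Under $\tilde P$, $Y$ is centred and infinitely divisible, with variance $N=N(\lambda)\ge N(1)$. Its fourth cumulant is $\int y^3e^{-y}k(y/\lambda)\,dy\le6N$, by Chebyshev's integral inequality.

Write $Y$ as a sum of $n$ i.i.d. centred terms. By Cauchy–Schwarz, the sum of their third absolute moments is at most $\sqrt6N+o(1)$ as $n\to\infty$. By the Berry–Esseen theorem, the distribution function of $Y/\sqrt N$ is within $C/\sqrt N$ of the normal one. So each unit interval has probability at most $C/\sqrt N$ for $Y$. Summing over unit intervals below $a$ gives the upper bound in (11).

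For a large constant $L_0$, the same approximation gives $\tilde P(-L_0\le Y<0)\ge c/\sqrt N$ whenever $N\ge L_0^2$. When $N(1)\le N\le L_0^2$, the second and fourth moment bounds give $\tilde P(Y<0)\ge c$, and $\tilde P(Y<-L)\le L_0^2/L^2$. Taking $L$ large proves the lower bound.

For (12), let $z=e^{1/N(\lambda)}$, $1\le x\le z$ and $Z=S_z-S_x$. Tilt by $e^{-\lambda Z}$. The tilted mean of $Z$ is
$$\bar Z=zK'(\lambda z)-xK'(\lambda x)\le(z-x)K'(\lambda).$$
By (9), the tilted variance of $\lambda Z$ is $N(\lambda z)-N(\lambda x)\le C$, and also $J(\lambda z)-J(\lambda x)\le C$. The density of $P$ with respect to the tilted law is
$$\exp\{\lambda(Z-\bar Z)-J(\lambda z)+J(\lambda x)\}.$$
Chebyshev's inequality therefore gives $P(Z\le(z-x)K'(\lambda)+C/\lambda)\ge c$.

Now stop at the first $x$ in a given finite subset of $[1,z]$ for which $S_x<xK'(\lambda)$. By independence of increments, the probability that there is such an $x$ is at most
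$$c^{-1}P\big(S_z\le zK'(\lambda)+C/\lambda\big)\le CF(\lambda).$$
Right-continuity gives (12). ∎

If $\lambda(t)\not\to\infty$, then (11) shows that $P(S_{h(t)}<t)\ge c$ along a sequence tending to the end. So $h$ is lower.

Assume from now on that $\lambda(t)\to\infty$. Put $I=\log\mathcal U$ and $\theta(s)=\log\lambda(e^s)$, so that $\theta_*(s)=\log\lambda_*(e^s)$.

### 6.3. Convergence

If $\lambda\equiv\infty$ on $\mathcal U$, then $S_{h(t)}\ge c_0h(t)\ge t$ there, and $h$ is upper.

Otherwise $\theta_*$ is finite, nonnegative and 1-Lipschitz. By continuity we can cut $I$ into consecutive intervals $I_n$ with $|I_n|=1/N(\lambda_n)$, where $\lambda_n=\inf_{I_n}e^{\theta_*}$. By (9), $\Lambda(e^{\theta_*})\ge c\Lambda(\lambda_n)$ on $I_n$.

Suppose that $S_{h(t)}<t$ with $\log t\in I_n$. Then $x=t/K'(\lambda_n)$ is at most $h(t)$, so $S_x<xK'(\lambda_n)$. By (12) and scaling, the probability that this happens for some such $t$ is at most
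$$CF(\lambda_n)=C|I_n|\Lambda(\lambda_n)\le C\int_{I_n}\Lambda(e^{\theta_*})\,ds.$$
If the integral in the theorem converges, the Borel–Cantelli lemma gives $\pi(h)=0$.

### 6.4. Divergence

Suppose that the integral diverges. It still diverges if $\mathcal U$ is shrunk. Indeed, the infimum defining $\theta_*(s)$, taken over a bounded part of $I$, is at least $|s|-C$, so its contribution is integrable by (10).

It therefore suffices to prove that $P(S_{h(t)}<t\text{ for some }t\in\mathcal U)\ge c$, with $c$ independent of $\mathcal U$.

**Selection.** For a finite set $\Gamma$ of points $(s,\theta(s))$ with $s\in I$ and $\theta(s)<\infty$, put
$$\theta_\Gamma(s)=\min_{(s',\theta')\in\Gamma}(\theta'+|s-s'|).$$
Let $\Gamma$ increase to a dense subset of all such points. By Fatou's lemma, $\int_I\Lambda(e^{\theta_\Gamma})\to\infty$.

Give each point $(s,\theta)$ the coordinate
$$v=\log h(e^s)=s-\log K'(e^\theta).$$
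By (9), $\theta\mapsto\log K'(e^\theta)$ is 1-Lipschitz.

Select a point $(s_n,\theta_n)$ of $\Gamma$ with least $\theta$, and write $\lambda_n=e^{\theta_n}$ and $N_n=N(\lambda_n)$. Remove all points with
$$|v-v_n|\le1/N_n+32(\theta-\theta_n),$$
and repeat until no point is left. Distinct selected points satisfy
$$|v_n-v_m|>\max\{1/N_n,\ 1/N_m,\ 32|\theta_n-\theta_m|\}. \tag{13}$$

A point $(s',\theta')$ removed at step $n$ has $\theta'\ge\theta_n$ and $|s'-s_n|\le1/N_n+33(\theta'-\theta_n)$. Hence, for every $s$,
$$\theta'+|s-s'|\ge\theta_n+\tfrac1{33}\big(|s-s_n|-1/N_n\big)^+.$$
By (10), it follows that
$$\int_I\Lambda(e^{\theta_\Gamma})\,ds\le C\sum_n\Lambda(\lambda_n)/N_n=C\sum_nF(\lambda_n).$$

Relabel so that $x_n=e^{v_n}$ increases, and put
$$E_n=\{K'(\lambda_n)-L/\lambda_n\le S_{x_n}/x_n<K'(\lambda_n)\}.$$
The event $E_n$ implies $S_{h(t)}<t$ at $t=e^{s_n}$. By (11), $P(E_n)\asymp F(\lambda_n)$. So we can choose $\Gamma$ with $\Sigma:=\sum_nP(E_n)\ge1$.

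**Correlations.** Let $m>n$ and $x=x_m/x_n$. By independence of increments and scaling,
$$P(E_m\mid E_n)\le p:=P\big(S_x-S_1\le xK'(\lambda_m)-K'(\lambda_n)+L/\lambda_n\big).$$

Suppose first that $x\ge\lambda_m$. Let $M$ be a median of $S_1$. Then (11) gives
$$p/2\le P\big(S_x\le xK'(\lambda_m)+L+M\big)\le CP(E_m).$$

Suppose now that $x<\lambda_m$. Chernoff's bound with $\gamma=\lambda_m/(2x)>1/2$ gives
$$\log p\le-\int_\gamma^{\lambda_m/2}\big(K'(y)-K'(\lambda_m)\big)\,dy+\gamma\big(K'(\lambda_m)-K'(\lambda_n)\big)+\frac{\gamma L}{\lambda_n}.$$
The integrand is at least $K'(y)-K'(2y)\ge N(y)/(2y)$. On the range of integration, $N(y)\ge N(1/2)$ and $N(y)\ge N_my^2/\lambda_m^2$. Averaging these two bounds, the integral is at least
$$\tfrac14N(1/2)\log x+\tfrac1{32}N_m(1-1/x).$$

By (13), $\lambda_n/\lambda_m\in[x^{-1/32},x^{1/32}]$. So the last term is at most $L/2$. Since $|K''|$ is nonincreasing, the middle term is at most
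$$\frac{\gamma(\lambda_n-\lambda_m)^+N_m}{\lambda_m^2}\le\frac{N_m(x^{1/32}-1)}{2x}\le\tfrac1{64}N_m(1-1/x).$$
Therefore
$$p\le Cx^{-c}\exp\{-N_m(1-1/x)/64\}. \tag{14}$$

The right side of (14) has a bounded sum over $m>n$:

* If $x\le e$, then (9) and (13) give $\log x\ge c(m-n)/N_m$. These terms are at most $Ce^{-c(m-n)}$.
* If $x>e$, the term is at most $Cx^{-c}/N_m\le C\int_{v_m-1/N_m}^{v_m}e^{-c(v-v_n)}dv$. By (13), these intervals are disjoint and lie in $(v_n,\infty)$.

It follows that $E(\sum_n\mathbf 1_{E_n})^2\le C\Sigma+C\Sigma^2\le C'\Sigma^2$. By Cauchy–Schwarz, $P(\bigcup_nE_n)\ge c$, with $c$ depending only on $K$. Hence $\pi(h)>0$, and $h$ is lower.

### 6.5. The series $R$

Termwise integration gives
$$R(u)=\int_0^\infty e^{-y/u}\big(e^{K(y)}-1\big)\frac{dy}y. \tag{15}$$
Take $1/u=K'(\lambda)$ with $\lambda\ge2$. The range $y\le1$ contributes $O(1)$. The rest is comparable to $e^{J(\lambda)}\int_1^\infty e^{-\Delta(y)}dy/y$, where $\Delta(\lambda)=\Delta'(\lambda)=0$ and $\Delta''(y)=N(y)/y^2$. By (9) and convexity:

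* on $[\lambda/2,2\lambda]$, $\Delta(y)\asymp N(\lambda)(y/\lambda-1)^2$;
* on $[2\lambda,\infty)$, $\Delta(y)\ge cN(\lambda)y/\lambda$;
* on $[1,\lambda/2]$, $\Delta(y)\ge\max\{cN(\lambda),\ N(1)(\log(\lambda/y)-1)\}$.

So the last integral is comparable to $N(\lambda)^{-1/2}$. As $\Lambda$ is bounded on $[1,\infty)$,
$$R(1/K'(\lambda))\asymp1/\Lambda(\lambda).$$
By (10), it also follows that $R(h(t)/t)=\infty$ whenever $\lambda(t)=\infty$.

Let $h(t)/t$, and hence $\lambda(t)$, be monotone near the end. If $\lambda(t)$ stays bounded, then (1) diverges and $h$ is lower. If $\lambda(t)=\infty$ near the end, then (1) converges and $h$ is upper. In the remaining case, $\lambda(t)$ is finite and tends to infinity, and (1) is equivalent to $\int\Lambda(e^\theta)\,ds<\infty$. By Lemma 4 and (10), this is equivalent to $\int\Lambda(e^{\theta_*})\,ds<\infty$. ∎
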